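\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator*{\hocolim}{hocolim}
\newcommand{\e}{\varepsilon}
\newcommand{\C}{\mathcal C}
\newcommand{\U}{\mathcal U}
\newcommand{\F}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\BB}{\mathfrak B}

\title[Klein topological field theories with arbitrary structure]
{Klein topological field theories with arbitrary tangential structure
and arbitrary target}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract}

Alexeevski and Natanzon classified unoriented open-closed two-dimensional
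topological field theories (Klein theories) by structure algebras. We classify
open-closed theories for every tangential structure and every space of boundary
conditions, with values in any symmetric monoidal category. The answer is a
graded structure algebra given by ten explicit axioms. It covers, for example,
both kinds of pin structures, and unoriented surfaces mapped to an arbitrary
space.

In the same generality we treat theories with values in a symmetric monoidal
$(n,1)$-category. Such a theory is the same as a theory defined on surfaces of
weight at most $n$, where the weight is an explicit function of the genus and the
number of boundary contours. This bound is sharp for every $n\ge2$.

\noindent{\it Key words:} topological field theory, Frobenius algebra, tangential
structure, complex of curves.

\noindent MSC: 57R56, 18M05, 57K20

\tableofcontents

\section{Introduction}

A two-dimensional topological field theory (TFT) in the sense of Atiyah \cite{At}
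is a symmetric monoidal functor on a category whose morphisms are surfaces. To
specify a class of such theories one chooses

$(A)$ the structure carried by the surfaces and by their free boundaries,

$(B)$ the category in which the functor takes its values.

For oriented surfaces and vector spaces one obtains commutative Frobenius algebras
\cite{Ab}. Alexeevski and Natanzon \cite{AN} admitted nonorientable surfaces with
free boundary. Their main theorem identifies the resulting Klein topological field
theories (KTFT) with structure algebras. The subject of this paper is the
classification of KTFTs when $(A)$ and $(B)$ are arbitrary.

Several choices of $(A)$ have been treated, each separately. Oriented open-closed
theories are classified in \cite{LP,MS}, and the closed and open unoriented
sectors are studied in \cite{TT,Br}. Oriented surfaces with a principal bundle for
a discrete group appear in \cite{Tu,MS}, and a version for crossed modules in
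\cite{PT}. Closed theories whose symmetry group may reverse orientation are
described in \cite{KT,Yo}. Stern and Szegedy \cite{SS} classified open-closed
$r$-spin theories. For ${\rm Pin}^-$ surfaces there are state sum constructions
\cite{Tz}, but we know of no classification for either kind of pin structure. The
cobordism hypothesis \cite{Lu1,SP} allows any tangential structure, but it
concerns only theories that extend to points.

Our first result, Theorem \ref{main}, covers every structure given by a map
$X\to BO(2)$, every space of boundary conditions, and every symmetric monoidal
target category. No finiteness, asphericity or semisimplicity is assumed. The
structure is encoded by a group $G$ with an orientation character, an element
$z\in G$ representing the full rotation, a $G$-set of boundary labels, and a
crossed module. We prove that theories are equivalent to structure algebras graded
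by these data. The theorem of \cite{AN} is the case $G=\mathbb Z/2$, $z=1$, with
one label, the trivial crossed module and values in vector spaces.

If the target in $(B)$ is an $(n,1)$-category, a theory also carries actions of
diffeomorphism groups; for $n=2$ one obtains modular functors. Oriented modular
functors are determined in genus at most one, see \cite{BK}. For higher targets,
open theories and their extensions are studied in \cite{Co,Br,BSZ}. Steinebrunner
\cite{St} has announced an obstruction theory for extending closed oriented
theories one genus at a time; this is the closest work to our second result. Give
a surface of genus $g\in\frac12\mathbb Z$ with $s$ boundary contours the weight
\begin{equation}\label{weight}
\wt=\begin{cases}2g-1,& s=0,\\ 2s-3,& g=0,\ s>0,\\ 2g+2s-2,& g>0,\ s>0.\end{cases}
\end{equation}
Theorem \ref{higher} says that, for every choice of $(A)$, a theory with values in
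an $(n,1)$-category that is defined on surfaces of weight at most $n$ extends
uniquely to all surfaces. None of the surfaces of weight between $2$ and $n$ can
be left out. For $n\ge2$ this is a reduction theorem: it does not bound the number
of inputs and outputs, and we do not give a finite list of axioms.

The paper is organized as follows. Section 2 defines structure algebras. Section 3
studies cuts of surfaces. Section 4 proves the classification by cutting into
basic surfaces, which is the plan of \cite{AN}. Since a diffeomorphism can change
the structure on a surface, cuts have to be compared up to isotopy. Section 5
deals with higher categories.

\section{Structure algebras}

This section is purely algebraic. We give the axioms in subsection 2.1 and
specialize them in subsection 2.2.

\subsection{Definition of a structure algebra}

A {\it type} consists of the following data:
\begin{itemize}
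\item[$\circ$] a group $G$ and a homomorphism $w:G\to\{\pm1\}$; elements of
$G_0=\ker w$ are called {\it even}, the others {\it odd};
\item[$\circ$] an even element $z$ such that $gzg^{-1}=z^{w(g)}$ for all $g$;
\item[$\circ$] a left $G$-set $\Lambda$ of {\it labels}, possibly empty;
\item[$\circ$] a crossed module $\partial:K\to G$ with image in $G_0$, and for
each $a\in\Lambda$ a subgroup $K_a\subset K$ such that $\partial K_a$ fixes $a$.
\end{itemize}

Let $\C$ be a symmetric monoidal category with unit $\mathbf 1$. We write
identities in $\C$ using elements. Each variable occurs once on each side, and
reordering of variables means the symmetry of $\C$. A pairing is nondegenerate if
it is the evaluation of a duality, and $\tr$ is the (partial) categorical trace.

\begin{definition}
A {\it structure algebra} $\HH$ of a given type in $\C$ consists of objects $A_g$
($g\in G_0$) and $B(a,b)$ ($a,b\in\Lambda$), together with
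\begin{itemize}
\item[$\circ$] products $A_g\otimes A_h\to A_{gh}$ and
$B(b,c)\otimes B(a,b)\to B(a,c)$, and units $1\in A_1$, $1_a\in B(a,a)$;
\item[$\circ$] maps $\iota=\iota_a:A_g\to B(a,ga)$;
\item[$\circ$] forms $\e:A_{z^2}\to\mathbf 1$ and $\e:B(a,za)\to\mathbf 1$;
\item[$\circ$] for $g\in G$, maps $x\mapsto g(x)$ from $A_h$ to
$A_{gh^{w(g)}g^{-1}}$, and from $B(a,b)$ to $B(ga,gb)$ if $g$ is even, to
$B(gb,ga)$ if $g$ is odd;
\item[$\circ$] elements $U_k\in A_{zk^2}$ for odd $k$, and $v_c\in A_{\partial c}$
for $c\in K$.
\end{itemize}
The axioms are as follows.

$1^\circ$ The products are associative and unital, $\iota(xy)=\iota(x)\iota(y)$
and $\iota_a(1)=1_a$.

$2^\circ$ The maps $g(\cdot)$ form an action of $G$. Even elements preserve the
products and odd ones reverse them. The action preserves $\iota$ and $\e$. One has
$g(U_k)=U_{gkg^{-1}}$ for even $g$, and $g(U_k)=U_{gzk^{-1}g^{-1}}$ for odd $g$.

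$3^\circ$ For $x\in A_g$, $y\in A_h$ and $f\in B(a,b)$,
$$xy=g(y)x,\qquad \iota(x)f=g(f)\iota(x),\qquad g(x)=z(x).$$

$4^\circ$ The pairings $\e(x'x)$ on $A_{z^2g^{-1}}\otimes A_g$ and $\e(f'f)$ on
$B(b,za)\otimes B(a,b)$ are nondegenerate, and $\e(f'f)=\e(z(f)f')$.

For even $k$ this allows us to define $\iota^*_k:B(a,ka)\to A_{zk}$ by
$\e(x\,\iota_k^*(f))=\e(\iota(x)f)$.

$5^\circ$ $U_kx=k(x)U_{kh}$ for odd $k$ and $x\in A_h$.

$6^\circ$ For even $g,h$ and $x\in A_{hgh^{-1}g^{-1}}$,
$$\tr_{A_{zh}}\bigl(y\mapsto x\,g(y)\bigr)=\tr_{A_{zg}}\bigl(y\mapsto h^{-1}(xy)\bigr).$$

$7^\circ$ For odd $g$, even $h$ and $x\in A_{hghg^{-1}}$,
$$\tr_{A_{zh}}\bigl(y\mapsto x\,g(y)\bigr)=\e\bigl(U_{(hg)^{-1}}\,x\,U_{z^{-1}g}\bigr).$$

$8^\circ$ For even $k$, $f\in B(a,ka)$ and $f'\in B(b,k^{-1}b)$,
$$\e\bigl(\iota^*_{k^{-1}}(f')\,\iota^*_k(f)\bigr)=\tr_{B(ka,b)}\bigl(u\mapsto k(f'uf)\bigr).$$

$9^\circ$ For odd $k$ and $f\in B(b,k^{-2}b)$,
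$$\e\bigl(\iota^*_{k^{-2}}(f)\,U_k\bigr)=\tr_{B(zk^{-1}b,b)}\bigl(u\mapsto (zk)(fu)\bigr).$$

$10^\circ$ $v_1=1$, $v_cv_d=v_{cd}$, $g(v_c)=v_{g(c)^{w(g)}}$, and
$\iota_a(v_c)=1_a$ for $c\in K_a$.
\end{definition}

An isomorphism of structure algebras is a family of isomorphisms of the objects
$A_g$, $B(a,b)$ that preserves all the data.

\subsection{Examples}

In these examples $K=1$. Let $G=\mathbb Z/2$ have an odd generator, let $z=1$, and
let $\Lambda$ be a point. Then $6^\circ$ is vacuous, and $5^\circ$, $7^\circ$,
$8^\circ$, $9^\circ$ become the conditions on $U$ and the Cardy condition of
\cite{AN}. The type of $r$-spin surfaces is $G=\langle z\rangle=\mathbb Z/r$ with
$w=1$. For $z=1$, $w=1$, $\Lambda=\emptyset$ we get the crossed algebras of
\cite{Tu}.

For pin surfaces $G$ has order four and $G_0=\{1,z\}$. An odd element $T$
satisfies $T^2=z$ for ${\rm Pin}^-$ and $T^2=1$ for ${\rm Pin}^+$. We spell out
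the closed sector, writing $x\in A_1$ and $y,y'\in A_z$. It is a graded algebra
with parts $A_1$, $A_z$, a nondegenerate form $\e$ on $A_1$, and an action of $G$
preserving $\e$, in which $T$ reverses products. The part $A_1$ is central and
fixed by $z$, and
$$yy'=z(y')y,\qquad \tr_{A_1}(x)=\tr_{A_z}(xz).$$
In the ${\rm Pin}^-$ case there are also $T$-invariant elements $U_\pm\in A_1$ with
\begin{gather*}
U_\pm x=T(x)U_\pm,\qquad U_+y=T(y)U_-,\\
\tr_{A_1}(xT)=\e(xU_+U_-),\qquad \tr_{A_z}(xT^{\pm1})=\e(xU_\mp^2).
\end{gather*}
In the ${\rm Pin}^+$ case there is instead a $z$-invariant element $U\in A_z$ with
\begin{gather*}
Ux=T(x)U,\qquad Uy=T(y)T(U),\\
\tr_{A_1}(xT)=\e(xU^2),\qquad \tr_{A_z}(xT)=\tr_{A_z}(xzT)=\e(xU\,T(U)).
\end{gather*}

\section{Cuts of surfaces}

The surfaces of this section carry no structure, and $g$ denotes the genus. We
estimate the connectivity of the complex of cuts (subsection 3.2) and find the
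moves that connect complete cut systems (subsection 3.3).

\subsection{The complex of cuts}

A {\it surface} is compact and smooth, with corners. Its boundary is divided into
the {\it free boundary} and finitely many disjoint circles and intervals, called
{\it holes}. Holes play the part of the special points of \cite{AN}. A
{\it contour} is a boundary component other than a circular hole.

For a connected surface let $g$ be the genus (half the number of crosscaps in the
nonorientable case). Let $s$, $m$, $b$ be the numbers of contours, circular holes
and interval holes. The {\it shape} consists of $g$, $s$ and the orientability. We
name surfaces by their shapes, so that a disc, for instance, may have holes. The
surface is {\it stable} if $2g-2+s+m+b/2>0$. It is {\it trivial} if it is a sphere
with $m\in\{1,2\}$ or a disc with $m=0$, $b\in\{1,2\}$.

A {\it cut} is a two-sided simple closed curve in the interior, or a neatly
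embedded arc with ends on the free boundary. Cutting produces {\it pieces}, with
two new holes for each cut. A cut is {\it essential} if it does not cut off a
trivial surface. One-sided curves are represented by the boundaries of their
M\"obius neighborhoods.

For a connected stable $\Omega$ let $C(\Omega)$ be the simplicial complex of
systems of disjoint, pairwise nonisotopic essential cuts, up to isotopy. It has
finite dimension. As usual, geodesic representatives show that a simplex is
determined by its vertices, and that its link is the join of the complexes of its
pieces. Unstable pieces contribute empty complexes. We use four known facts about
connected stable surfaces, orientable or not.

(F1) If $s>0$ and $\Omega$ is not a disc with $m\le1$, the subcomplex of
$C(\Omega)$ spanned by arcs is contractible \cite{Hat}; see also \cite{Wa}.

(F2) If $s=0$, then $C(\Omega)$ is $(2g-3)$-connected. Its reduced homology is
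nonzero in exactly one degree, namely $m-4$ for $g=0$, $2g-2$ for $m=0$, and
$2g+m-3$ otherwise \cite{Har,Iv}. (The second statement is the virtual duality of
mapping class groups.)

(F3) If $s=0$, any two maximal simplices are connected by the shifts (1), (5),
(6), (7) of subsection 3.3 \cite{HT,PP}.

(F4) If $\chi(\Omega)<0$, the components of $\Diff(\Omega)$ are contractible
\cite{Gr}. As a standard consequence, the space of families of disjoint essential
cuts representing a given simplex, with given multiplicities, is contractible.

\subsection{Connectivity}

Complexes of arcs, curves and boundary circles, and their homotopy types, were
studied by Pieloch \cite{Pi}. We need a version with interval holes.

\begin{lemma}\label{susp}
Let $\Omega$ be as in (F1), and let $\Delta$ be the simplex formed by the curves
parallel to the contours. The simplices not containing $\Delta$ form a
contractible subcomplex $C^\circ$. Hence $C(\Omega)$ is homotopy equivalent to the
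$|\Delta|$-fold suspension of the link $L$ of $\Delta$.
\end{lemma}

\begin{proof}
Start with the contractible complex of arcs. To obtain $C^\circ$, take the nonempty
simplices $\tau\not\supset\Delta$ consisting of closed curves, in order of
increasing size, and attach $\tau*R_\tau$ along $\partial\tau*R_\tau$. Here
$R_\tau$ is the join of the arc complexes of the pieces of $\tau$. Some contour has
no parallel curve in $\tau$, and (F1) applies to the piece containing it. So
$R_\tau$ is contractible and the attachment does not change the homotopy type.
Finally $C(\Omega)$ is obtained from $C^\circ$ by attaching the contractible complex
$\Delta*L$ along $\partial\Delta*L$.
\end{proof}

The weight \eqref{weight} does not increase under cutting. Indeed, it is monotone
in $g$ and $s$, and the only cuts that increase either of them are arcs changing
$(g,s)$ to $(g-1,s+1)$, where $s>0$. Note that $\wt\ge2$ if and only if $2g+s\ge3$.

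\begin{theorem}\label{conn}
If $\omega=\wt\Omega\ge2$, then $C(\Omega)$ is $(\omega-2)$-connected. If in
addition $\Omega$ has no holes, then $\pi_{\omega-1}C(\Omega)\ne0$.
\end{theorem}

\begin{proof}
For $s=0$ this follows from (F2). Otherwise $|\Delta|=s$. The link $L$ is the join
of the complexes of the collars of the contours with the complex of a surface of
genus $g$ having $s+m$ holes and no contours. By (F2) its reduced homology vanishes
below degree $\omega-1-s$. So its $s$-fold suspension is $(\omega-2)$-connected. If
there are no holes, the collars contribute nothing, and the homology of $L$ in
degree $\omega-1-s$ is nonzero.
\end{proof}

Call a set $\U$ of shapes {\it closed} if it contains all shapes of weight at most
$1$ and is preserved by passing to pieces. A surface is {\it small} if the shapes of
all its components lie in $\U$. Let $P^\U(\Omega)$ be the poset of simplices of
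$C(\Omega)$ with small pieces.

\begin{corollary}\label{poset}
Let $\U$ be closed and contain all shapes of weight at most $n$, where $n\ge1$. If
$\Omega$ is connected and not small, then $P^\U(\Omega)$ is $(n-1)$-connected.
\end{corollary}

\begin{proof}
Add the missing simplices to $P^\U(\Omega)$ in order of decreasing size, ending with
the empty one. The result is contractible. Each step attaches a cone on a link. This
link is a join in which one factor is the complex of a piece of weight at least
$n+1$, so it is $(n-1)$-connected. Therefore the inclusion of $P^\U(\Omega)$ is
$n$-connected.
\end{proof}

\subsection{Basic and simple surfaces}

Call a connected stable surface {\it rich} if it has a hole and every contour
contains a hole. A {\it complete cut system} is a maximal simplex. On a rich surface
its pieces are {\it basic surfaces}: pants (the sphere with $m=3$), triangles (the
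disc with $m=0$, $b=3$), whistles (the disc with $m=b=1$) and crosscaps (the
projective plane with $m=1$).

A {\it shift} changes a complete cut system inside one of the following {\it simple
surfaces}:
\begin{enumerate}
\item the sphere with $m=4$: a curve is replaced by one meeting it twice;
\item the disc with $m=0$, $b=4$: the two arcs are exchanged;
\item the disc with $m=1$, $b=2$: the two arcs are exchanged;
\item the disc with $m=2$, $b=1$: the curve around both circular holes is exchanged
with two arcs, each cutting off one of them;
\item the projective plane with $m=2$: the two crosscaps are exchanged;
\item the torus with $m=1$: a curve is replaced by one meeting it once;
\item the Klein bottle with $m=1$: the nonseparating cut is exchanged with two
disjoint crosscaps;
\item the cylinder with $m=0$ and one hole on each contour: the core is exchanged
with two arcs joining the contours;
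\item the M\"obius band with $m=0$, $b=1$: the crosscap is exchanged with the arc.
\end{enumerate}
In each case the unordered pair of isotopy classes is unique up to diffeomorphism.
In the orientable cases it is preserved by an orientation reversing diffeomorphism.

\begin{theorem}\label{shifts}
Any two complete cut systems of a rich surface are connected by shifts and
isotopies.
\end{theorem}

\begin{proof}
For $s=0$ use (F3). For a disc with $m=0$ this is the connectedness of
triangulations of a polygon under flips. On a disc with $m=1$, $b>1$, each complete
system has exactly one arc cutting off a whistle. This arc is determined by the free
segment containing its ends. Systems with the same such arc are connected by flips,
and shift (3) moves the arc to the next segment.

In the other cases use induction on $\dim C(\Omega)$. By induction, two complete
systems with a common cut are connected. Hence so are any two in the same component
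of $C(\Omega)$. By Lemma \ref{susp} this complex is connected unless $|\Delta|=1$
and $L=\emptyset$. In that event $\Delta$ divides $\Omega$ into a whistle and another
basic surface, so $\Omega$ is one of (4), (8), (9). The components are then $\Delta$
and $C^\circ$, and the shift joins them.
\end{proof}

\section{Two-dimensional topological field theory}

We define theories on an arbitrary background in subsection 4.1. They are
classified first for discrete backgrounds (subsections 4.2, 4.3) and then in
general (subsection 4.4).

\subsection{Definition of a Klein theory on a background}

A {\it background} $\theta$ consists of a CW pair $(X,Y)$ with $X$ connected, a
Euclidean plane bundle $V$ on $X$, and a section $\nu$ over $Y$ of its unit circle
bundle $SV$. A {\it $\theta$-structure} on a surface $\Omega$ is a bundle map
$T\Omega\to V$ that takes the free boundary to $Y$ and its inward unit normal, for
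the induced metric, to $\nu$. By passing to a mapping cylinder, any map $X\to BO(2)$
together with any map $Y\to SV=X\times_{BO(2)}BO(1)$ gives a background. (A theory
for a disconnected $X$ is just a theory for each component.)

The objects of the category ${\rm Bord}^\theta$ are compact $1$-manifolds $S$ with a
translation invariant structure on $\mathbb R\times S$. Its morphisms are
$\theta$-surfaces whose holes are divided into incoming and outgoing ones. They are
taken up to diffeomorphism and homotopy of structures relative to the holes.

\begin{definition}
A {\it KTFT on $\theta$} with values in $\C$ is a symmetric monoidal functor
$Z:{\rm Bord}^\theta\to\C$.
\end{definition}

The {\it Klein background} $X=BO(2)$, $Y=BO(1)$ gives the theories of \cite{AN}. The
choice $Y=\emptyset$ gives closed theories.

Call $\theta$ {\it discrete} if $SV$ is aspherical and $\nu:Y\to SV$ is homotopy
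equivalent to a covering. Its type is then defined as follows: $G=\pi_1SV$,
$w=w_1(V)$, $z$ is the class of the fibre, $\Lambda$ is the fibre of the covering,
and $K=1$.

For a general $\theta$ choose a subpair $(X',Y')$ such that the induced background
$\theta'$ is discrete and the pairs $(X,X')$, $(Y,Y')$ are $1$-connected. The
$1$-skeleta always have these properties. Put $V'=V|_{X'}$. The {\it type of
$\theta$}, for this choice, consists of the $G,w,z,\Lambda$ of $\theta'$ and of
$K=\pi_2(SV,SV')$. A label $a$ is represented by a path in $SV'$ from the base point
to $\nu(Y')$, and $K_a$ is the image of $\pi_2(Y,Y')$ transported along this path.

\subsection{From a theory to a structure algebra}

In this subsection and the next, $\theta$ is discrete. Let $\widehat G$ be generated
by $G$ and a one-parameter group $r_t$, subject to $gr_tg^{-1}=r_{w(g)t}$ and
$r_{2\pi}=z$. It maps to $O(2)$, with $r_t$ going to the rotation by $t$ and $g$ to
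${\rm diag}(1,w(g))$. Deck transformations and rotations of the fibres make the
universal cover of $SV$ a contractible principal $\widehat G$-bundle over $X$.

Hence, up to homotopy, a structure on $\Omega$ amounts to two things. The first is a
principal $\widehat G$-bundle lifting the orthonormal frame bundle, for any
convenient metric; we call its points {\it frames}. The second is a locally constant
label $\ell(p)\in\Lambda$ for the frames on the free boundary whose first vector is
the inward normal, with $\ell(pg)=g^{-1}\ell(p)$.

Since $\widehat G\to O(2)$ has discrete kernel, frames can be transported. If
transport around a loop takes $p$ to $p\kappa^{-1}$, we call $\kappa$ the
{\it monodromy at $p$}. Monodromies multiply in the order in which the loops are
travelled. The monodromy at $pr$ is $r^{-1}\kappa r$.

A {\it marking} of a cooriented circle or interval $S$ is a frame $p$ at a point of
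$S$ whose first vector is the positive normal. Slide $p$ along $S$ through markings.
If $S$ is a circle and the monodromy in the direction of the second vector is $h$,
the {\it degree} of $(S,p)$ is $zh$. If $S$ is an interval, directed by the second
vector, its {\it labels} are $a=\ell(pr_{\pi/2})$ at the initial end and
$b=\ell(pr_{-\pi/2})$ at the final end. Marked circles of equal degree, and marked
intervals with equal labels, are isomorphic uniquely up to isotopy.

Let $Z$ be a theory. Define $A_g$ and $B(a,b)$ as its values on marked circles and
intervals. Define $g(\cdot)$ as the change of coordinates from the marking $p$ to the
marking $pg^{-1}$.

Take the plane, or the half-plane ${\rm Re}\,\zeta\ge0$ with free boundary, with
incoming holes at distinct heights. Choose a frame over the standard one, far to the
right, and transport it horizontally to the rightmost points of the holes. We call
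this a {\it planar picture}, and read the holes from top to bottom. A counterclockwise
loop around a hole of degree $g$ has monodromy $g$ for parallel transport. Thus
degrees multiply. The two frames carried to the left of that hole, over it and under
it, satisfy
\begin{equation}\label{over}
p_{\rm over}=p_{\rm under}\,g^{-1}.
\end{equation}
In particular, a label $a$ below the hole becomes $ga$ above it. Planar pictures
bounded by a large outgoing circle or semicircle define the products, the units and
$\iota$. The structure extends over infinity exactly when the total degree is $z^2$,
or the labels are $(a,za)$. These caps define $\e$.

Finally, take a flat crosscap with outgoing marking $p$. Move $pr_{\pi/2}$ along the
normal to the core. The monodromy of the core at this frame, in the direction of its
first vector, is an odd element $k$. The boundary has degree $zk^2$. This crosscap
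defines $U_k$. Denote the resulting data by $\HH(Z)$.

We read flat surfaces by three rules.

(R1) Two outgoing holes glued so that their markings are $pr_{-\pi}$ and $p$
contribute $\e(x'x)$, respectively $\e(f'f)$. To see this, slide the two markings of
the planar picture to the vertical segment between the holes.

(R2) Mark both ends of a flat cylinder or strip by a frame $p$ parallel along a
straight {\it base line} in the direction of its first vector. Call the side of the
second vector the upper side. A circular hole just above (below) the base line, marked
by the parallel frame brought from that line, acts by left (right) multiplication. So
does an interval hole on the upper (lower) edge marked by $pr_{-\pi/2}$ (by
$pr_{\pi/2}$). Indeed, the exponential map gives the planar picture of the product.

(R3) If a flat cylinder starts at a contour, and the base line starts at a hole $f$
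marked by $p$, the output is $\iota_k^*(f)$, where $k$ is the monodromy. Indeed, in
the planar picture of $\e(\iota(x)f)$ the marking of $x$, slid under its hole to face
$f$, becomes $pr_{-\pi}$. Now use (R1).

\begin{lemma}\label{geom}
$\HH(Z)$ is a structure algebra. For any structure on one of the simple surfaces
(5)--(9), with suitable markings, the two systems of the shift give the two sides of
the axiom with the same number. For (1)--(4) they give the two sides of the two
associativity laws, of $\iota(x)f=g(f)\iota(x)$, and of $\iota(xy)=\iota(x)\iota(y)$,
respectively.
\end{lemma}

\begin{proof}
Axiom $1^\circ$ expresses the gluing of planar pictures. Axiom $2^\circ$ expresses a
change of the chosen frame, combined for odd $g$ with reflection in the real axis. For
$U_k$ and odd $g$ the core is reversed and the new frame on it is
$pg^{-1}r_{\pi/2}=(pr_{\pi/2})r_{-\pi}g^{-1}$. The new monodromy is therefore
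$gr_\pi k^{-1}r_{-\pi}g^{-1}=gzk^{-1}g^{-1}$.

The first two identities of $3^\circ$ follow from \eqref{over} by moving the lower hole
upwards on the left of $x$. The third follows by sliding a marking once around its
circle. In $4^\circ$ the pairings are bent cylinders, so they are nondegenerate.
Applying (R1) from the other side replaces $p$ by $pr_{-2\pi}=pz^{-1}$, which gives
$\e(f'f)=\e(z(f)f')$. Every structure on the surfaces (1)--(4) has a planar picture.
This proves the claim about them.

In the remaining cases we start with an arbitrary structure on a flat model. All the
monodromies and labels allowed in the axioms occur, since the loops used freely
generate the fundamental group.

(5) Draw a M\"obius band with vertical core, and a base line going right from the
core, with standard frame $p$. Put the hole $x$, of degree $h$, on the core just below
the base line. Going up, the core returns to the base line either on the left or on
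the right of the hole. These two curves give the two crosscaps. They differ by a
counterclockwise loop around $x$, so their monodromies are $k$ and $kh$. The first
gives $U_kx$. For the second, we regard the hole as lying above the base line, one
turn of the core away. The frame brought to it in this way is
$pr_{\pi/2}k^{-1}r_{-\pi/2}=pr_\pi k^{-1}$. The old marking, slid over the top of the
hole to the same point, is $pr_\pi$. So we obtain $k(x)U_{kh}$.

(6), (7) Take a square with horizontal sides glued by a translation, and vertical
sides glued by a translation or a glide reflection. Put $p$ at the lower right corner
and the hole $x$ near it. Let $h$ be the monodromy up the right side and $g$ the
monodromy leftwards along the bottom. Cut along the vertical side and use the bottom
as base line. The input is marked by $pg^{-1}$, and we get
$\tr_{A_{zh}}(y\mapsto x\,g(y))$.

Now use the right side as base line, with the frame $pr_{\pi/2}$. The marking of $x$
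only slides through a quarter turn, and $x$ still acts on the left. On the torus the
input has degree $zg$ and the output is marked by $pr_{\pi/2}h^{-1}$. This gives the
right side of $6^\circ$. On the Klein bottle the bottom and the horizontal middle line
are cores of two crosscaps. The lower one is marked by $pr_{\pi/2}$, so its index is
$r_{-\pi}gr_\pi=z^{-1}g$. The upper one is marked by $pr_{-\pi/2}$, so its index is
the rightward monodromy of the middle line at $p$, which is $(hg)^{-1}$. Rule (R1)
gives the right side of $7^\circ$.

(8) Let the base line go from $f$, marked by $p$, to $f'$, marked by $pr_{-\pi}$, and
let $k$ be the monodromy. Rules (R1), (R3) give the left side of $8^\circ$. Next
travel around the cylinder with the frame $q=pr_{-\pi/2}$. By (R2) an input
$u\in B(ka,b)$ becomes $f'uf$ in the marking $qk$, that is, $k(f'uf)$ in the marking
$q$.

(9) Let the base line go from the crosscap $U_k$, marked by $p$, to $f$, marked by
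$pr_{-\pi}$. This gives the left side of $9^\circ$. Next travel along the band with
$q=pr_{-\pi/2}$. The monodromy is $r_\pi k^{-1}r_{-\pi}=(zk)^{-1}$. So $u$ becomes $fu$
in the marking $qzk$, that is, $(zk)(fu)$ in the marking $q$.
\end{proof}

\subsection{From a structure algebra to a theory}

Let $\HH$ be a structure algebra. For a cooriented circle or interval $S$ let $Z(S)$
be $A_g$ or $B(a,b)$, according to a marking. Different markings are identified by
sliding and by the action of $G$. This is consistent because $z^{-1}g$ acts trivially
on $A_g$. Regarding all holes as incoming, we construct correlators
$\Phi_\Omega:\bigotimes Z(S)\to\mathbf 1$.

A {\it chart} on pants, a triangle or a whistle is an isomorphism with a capped planar
picture. Given a chart, put
$$\Phi=\e(x_1x_2x_3),\qquad \Phi=\e(f_1f_2f_3),\qquad \Phi=\e(\iota(x)f).$$
In the same way put $\Phi=\e(x'x)$ or $\e(f'f)$ on a product $[0,1]\times S$.

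\begin{lemma}\label{chart}
These forms do not depend on the chart.
\end{lemma}

\begin{proof}
An isotopy of charts only slides the markings. A change of the chosen frame, or a
reflection, preserves $\Phi$ by $2^\circ$. For the whistle one also uses $3^\circ$ to
move $x$ back above $f$. It remains to consider orientation preserving mapping classes,
with the holes free to rotate. For the sphere with two or three holes these are
generated by half twists of adjacent holes. By \eqref{over} a half twist replaces $xy$
by $g(y)x$. For the disc with two or three interval holes they are generated by the
cyclic rotation, which replaces $\e(f'f)$ by $\e(z(f)f')$. For the whistle the group is
trivial. So $3^\circ$ and $4^\circ$ finish the proof.
\end{proof}

Thus the two coorientations of $S$ have a canonical nondegenerate pairing, symmetric
in the two sides. A crosscap determines the element $U_k$ of its outgoing hole, and
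hence a correlator. By $2^\circ$ this does not depend on the marking. It does not
depend on the flat model, because the M\"obius band has trivial mapping class group
relative to the boundary.

For a rich $\Omega$ with a complete cut system, define $\Phi_\Omega$ by contracting the
correlators of the pieces with the copairings of the cuts. Dualizing one hole of a basic
surface gives back a product, $\iota$, $\iota^*_k$ or $U_k$. Hence on a simple surface
the two contractions are the two expressions found in Lemma \ref{geom}, and they agree
by the axioms. By Theorem \ref{shifts}, $\Phi_\Omega$ is independent of the cut system.
In particular it is invariant under isomorphisms.

\begin{lemma}\label{disc}
For a discrete background, $Z\mapsto\HH(Z)$ is an equivalence from the groupoid of
theories to the groupoid of structure algebras.
\end{lemma}

\begin{proof}
Remove a small disc or half-disc from a rich $\Omega$ and insert the unit in the new
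hole. This does not change $\Phi_\Omega$. Indeed, we may assume that the new hole lies
in a piece other than a crosscap. In a chart on that piece it only adds a factor $1$,
$\iota(1)$ or $1_a$.

Any connected surface becomes rich after enough such removals, and we define
$\Phi_\Omega$ by inserting units. Two choices of removals can be made disjoint by an
isotopy and then compared with their union. So the result is well defined. For
disconnected surfaces take the tensor product.

Let $\gamma$ be any cut. Make removals away from $\gamma$ until all pieces are rich.
Then $\gamma$ belongs to a complete cut system. Hence $\Phi_\Omega$ is the contraction
of the correlator of the cut surface. Moreover $\Phi_{[0,1]\times S}$ is the pairing.
Dualizing outgoing holes therefore gives a symmetric monoidal functor, and its
structure algebra is $\HH$.

Finally, every bordism is glued from basic surfaces, units and bent cylinders. So an
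isomorphism $\HH(Z)\to\HH(Z')$ comes from a unique isomorphism of theories.
\end{proof}

\subsection{Arbitrary backgrounds}

Let $\theta'\subset\theta$ be as in subsection 4.1. Every object of
${\rm Bord}^\theta$ is isomorphic to one with a $\theta'$-structure, and we use only
those.

A {\it dot} is a $2$-disc with a $\theta$-structure whose outgoing boundary circle has
a $\theta'$-structure. Given a marking, the image of the constant vector field defines
its class $c\in K$, and its degree is $\partial c$. Since $\pi_2SV'=0$, the class
determines the structure up to homotopy relative to the boundary.

A theory on $\theta$ assigns to the dot an element $v_c$, and these elements satisfy
$10^\circ$. Indeed, a disc containing two dots in a planar picture represents the
product of their classes. A change of marking acts on $K$ through $G$, and a reflection
also inverts the class. A half-disc containing a dot of class $c\in K_a$ is deformed to
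the unit by moving its free side through $Y$.

\begin{lemma}\label{dots}
A theory $Z'$ on $\theta'$, together with elements $v_c$ satisfying $10^\circ$, extends
uniquely to a theory on $\theta$ with these values on dots.
\end{lemma}

\begin{proof}
Since the pairs are $1$-connected, any structure is homotopic to one that lies in
$\theta'$ outside finitely many disjoint interior dots. Call this a {\it presentation}.
Its value is obtained by applying $Z'$ to the complement and inserting the $v_c$. By
$10^\circ$ the markings do not matter. Presentations glue, so it suffices to show that
the value depends only on the homotopy class of the structure.

The value is unchanged by isotopies of the dots and by homotopies that stay in
$\theta'$ outside them. It is also unchanged by a {\it local move}: a homotopy between
two presentations that is supported in a disc or half-disc whose frontier misses the
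dots. For a disc both values are $v_c$, where $c$ is the class of the whole disc. For a
half-disc they are $\iota_a(v_c)$ and $\iota_a(v_d)$. Its free side sweeps out an
element $e\in K_a$ with $d=ce$, and
$\iota_a(v_{ce})=\iota_a(v_c)\iota_a(v_e)=\iota_a(v_c)$.

Now take a homotopy between two presentations, and a triangulation whose $1$-skeleton
misses the dots, shrunk if necessary. The tracks of the vertices can be deformed into
$\theta'$. After changing the first presentation inside $\theta'$, we may therefore
assume that the homotopy is stationary near the vertices. Extend its restriction to each
edge to a homotopy supported in a thin disc or half-disc along the edge. This is a local
move, which creates a dot on each side of the edge. After these moves the two
presentations agree on the $1$-skeleton and are homotopic relative to it. So they differ
by one local move in each triangle.
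\end{proof}

\begin{theorem}[Main]\label{main}
Let $\theta$ be any background and $\C$ any symmetric monoidal category. Then
$Z\mapsto\HH(Z)$ is an equivalence between the groupoid of KTFTs on $\theta$ with values
in $\C$ and the groupoid of structure algebras in $\C$ of the type of $\theta$.
\end{theorem}

\begin{proof}
Combine Lemmas \ref{disc} and \ref{dots}. Since dots and $\theta'$-bordisms generate all
bordisms, an isomorphism of theories on $\theta'$ is one on $\theta$ exactly when it
preserves the elements $v_c$.
\end{proof}

\section{Theories with values in higher categories}

We compare the bordism $\infty$-category with the category generated by small surfaces.
The difference between them is a space of functions (subsection 5.1), which has the
homotopy type of a poset of cut systems (subsection 5.2). The use of level curves to
relate functions to curve complexes goes back to \cite{HT,Iv}, and the resolution in
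Lemma \ref{open} follows the method of \cite{GRW}.

\subsection{Partial theories}

Let $\BB_\bullet$ be the Segal space of $\theta$-bordisms, modelled as in \cite{Lu1}. A
$p$-simplex is a $\theta$-surface with a proper height function and regular values
$t_0\le\dots\le t_p$. Here and below, regularity refers both to the function and to its
restriction to the free boundary. Disjoint union makes $\BB$ a commutative monoid in the
$\infty$-category of simplicial spaces.

For a bordism $\Omega$ let $\F(\Omega)$ be the convex space of smooth functions
$f:\Omega\to[0,1]$ having the incoming and outgoing holes as regular levels $0$ and $1$.
The space of structures on $\Omega$ does not depend on the height function. So for
$p\ge1$ the homotopy fibre of the composition $\BB_p\to\BB_1$ over $\Omega$ is the space
of $f\in\F(\Omega)$ with regular values $0=t_0\le\dots\le t_p=1$. This is natural for
maps of ordinals that preserve the endpoints.

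Fix a closed set of shapes $\U$. Let $\BB^\U\subset\BB$ consist of the simplices whose
part between $t_0$ and $t_p$ is small. It is a simplicial submonoid.

\begin{definition}
Let $\C$ be a symmetric monoidal $\infty$-category. A {\it theory} with values in $\C$ is
a map of commutative monoids from $\BB$ to the Rezk nerve of $\C$, that is, a symmetric
monoidal functor. A {\it theory defined on $\U$} is such a map from $\BB^\U$.
\end{definition}

Thus a theory defined on $\U$ has values only on small surfaces, and respects only those
gluings whose result is small.

We use the following form of the van Kampen theorem \cite[Theorem A.3.1]{Lu2}. Suppose a
diagram of open subsets of a space $M$ is given, and for each point the full subcategory
of indices of the sets containing it has contractible nerve. Then the homotopy colimit of
the diagram is weakly equivalent to $M$.

\begin{lemma}\label{etale}
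Let $D_i\to M$ be a diagram of local homeomorphisms. If the homotopy colimit of the
fibres over each point is contractible, then $\hocolim D_i\to M$ is a weak equivalence.
\end{lemma}

\begin{proof}
Apply the quoted theorem to each $D_i$ and the poset of its open subsets that map
injectively to $M$. Then apply it to $M$ and the Grothendieck construction of these
posets.
\end{proof}

Let $L\BB^\U$ be the Segal space generated by $\BB^\U$. Let
$\F^\U(\Omega)\subset\F(\Omega)$ be the open set of functions having finitely many regular
levels that divide $\Omega$ into small slabs.

\begin{lemma}\label{fibre}
The homotopy fibre of $(L\BB^\U)_1\to\BB_1$ over $\Omega$ is weakly equivalent to
$\F^\U(\Omega)$.
\end{lemma}

\begin{proof}
A necklace $N$ is a chain of simplices, the beads, joined end to end at the joints
\cite{DS}. Maps of necklaces preserve the two endpoints. By \cite[Theorem A]{BS}, for any
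simplicial space $Q$ one has $(LQ)_0=Q_0$ and $(LQ)_1\simeq\hocolim_N\Map(N,Q)$.

If $\Omega$ is small, this formula gives the same fibre for $\BB^\U$ as for $\BB$. That
fibre is contractible, as is $\F^\U(\Omega)=\F(\Omega)$. Otherwise the fibre is
$\hocolim_N D_N$. Here $D_N$ consists of the pairs $(f,t)$, where $t$ is a monotone
sequence of regular values from $0$ to $1$, indexed by the vertices of $N$, such that the
slab of each bead is small.

Let $\overline D_N$ be the quotient that remembers only $f$ and the interval of regular
values containing each $t_i$. It maps to $\F^\U(\Omega)$ by a local homeomorphism. The
sections with constant $t$ form a basis of its topology, and the preimage of such a
section in $D_N$ retracts linearly onto it. By the van Kampen theorem,
$D_N\to\overline D_N$ is a weak equivalence.

Fix $f\in\F^\U(\Omega)$. The homotopy colimit of the fibres over $f$ is the nerve of the
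category of necklaces mapping, with small beads, to the ordered set of intervals of
regular values. Passing to the image retracts it onto the poset of pairs $J\subset I$,
where $I$ is the finite set of vertices and $J$ the set of joints. The order enlarges $I$
and shrinks $J$. The conditions are that $J$ contains the first and last intervals and has
small slabs. Fix one such $J_0$. Then
$$(J,I)\le(J,I\cup J_0)\ge(J\cup J_0,I\cup J_0)\le(J_0,I\cup J_0)\ge(J_0,J_0)$$
contracts the poset. Apply Lemma \ref{etale}.
\end{proof}

\subsection{From functions to cut systems}

Let $\Omega$ be connected and not small, so that $\chi(\Omega)<0$. A component of an
interior level of $f$ that contains no critical points is a cut. The classes of the
essential cuts arising in this way form a simplex $\sigma(f)$ of $C(\Omega)$, possibly
empty. The sets $O_\sigma=\{f:\sigma\subset\sigma(f)\}$ are open in $\F(\Omega)$.

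\begin{lemma}\label{open}
Each $O_\sigma$ is weakly contractible.
\end{lemma}

\begin{proof}
By (F4) we may coorient each class $\gamma\in\sigma$. Disjoint cuts in that class are then
linearly ordered. For a multi-index $p=(p_\gamma)$ let $D_p$ be the space of functions $f$
with a choice of $p_\gamma+1$ distinct regular level components in each class $\gamma$.
The values of $f$ on these components are given the discrete topology. Forgetting
components makes $D_\bullet$ a multi-semisimplicial space, and each $D_p\to O_\sigma$ is a
local homeomorphism. The realization of the fibre over $f$ is a product of nerves of
nonempty linearly ordered sets. By Lemma \ref{etale}, $\hocolim D_p\simeq O_\sigma$.

Let $E$ be the discrete set $(0,1)\times\{\pm\}$. Recording the value of $f$ and the sign
of its normal derivative on each chosen cut gives a natural map
$D_p\to\prod_\gamma E^{p_\gamma+1}$. A fibre of this map is a bundle over the space of
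families of cuts, by isotopy extension. The base of that bundle is contractible by (F4),
and its fibres are nonempty and convex. So the map is a weak equivalence. The
semisimplicial set $[p]\mapsto E^{p+1}$ is contractible, and the lemma follows.
\end{proof}

\begin{lemma}\label{nerve}
$\F^\U(\Omega)$ is weakly equivalent to $P^\U(\Omega)$.
\end{lemma}

\begin{proof}
We claim that $f\in\F^\U(\Omega)$ if and only if $\sigma(f)\in P^\U(\Omega)$. By Sard's
theorem every class in $\sigma(f)$ occurs in a regular level. So if $\sigma(f)$ has small
pieces, finitely many regular levels have small slabs.

Conversely, suppose that some regular levels form a family of cuts with small pieces.
Delete its inessential cuts, innermost first, and then the superfluous parallel copies.
Each deletion glues a trivial piece to its neighbor along one hole, and does not change
the shape of that neighbor. What remains is a face of $\sigma(f)$ with small pieces. This
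proves the claim.

Hence the sets $O_\sigma$ with $\sigma\in P^\U(\Omega)$ cover $\F^\U(\Omega)$. The indices
of those containing $f$ have the greatest element $\sigma(f)$. Apply the van Kampen
theorem and Lemma \ref{open}.
\end{proof}

\begin{theorem}\label{higher}
Let $n\ge1$ and let $\U$ be a closed set of shapes.

{\rm(1)} Suppose that $\U$ contains all shapes of weight at most $n$. Then, for every
background and every symmetric monoidal $(n,1)$-category $\C$, restriction from the space
of theories to the space of theories defined on $\U$ is an equivalence.

{\rm(2)} Suppose that $\U$ omits a shape of weight at most $n$. Then this restriction
fails to be an equivalence for the Klein background and some such $\C$.
\end{theorem}

\begin{proof}
Let $h_nQ$ be the $(n,1)$-category generated by a simplicial space $Q$. Its mapping spaces
are the $(n-1)$-truncations of those of $LQ$. The functor $h_n$ preserves finite products.
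So the two spaces in question are the spaces of symmetric monoidal functors from $h_n\BB$
and $h_n\BB^\U$ to $\C$. They agree for all $\C$ if and only if
$h_n\BB^\U\to h_n\BB$ is an equivalence. This functor is always essentially surjective.

(1) Taking common refinements shows that $\F^\U(\Omega)$ is the product of the
corresponding spaces for the components of $\Omega$. A small component gives a convex
factor. Any other gives an $(n-1)$-connected factor, by Lemma \ref{nerve} and Corollary
\ref{poset}. By Lemma \ref{fibre}, the map $L\BB^\U\to\BB$ has $(n-1)$-connected fibres on
mapping spaces. It is therefore an equivalence on their $(n-1)$-truncations.

(2) Among the omitted shapes of weight at most $n$ choose one with minimal $2g+s$. Let
$\Omega$ have this shape and no holes, and put $\omega=\wt\Omega$, so that
$2\le\omega\le n$. The pieces of any essential cut have smaller $2g+s$ and weight at most
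$n$. Hence $P^\U(\Omega)$ consists of all nonempty simplices, and the fibre over $\Omega$
is $C(\Omega)$. By Theorem \ref{conn} it is connected and has $\pi_{\omega-1}\neq0$. The
component of $\Omega$ in $\BB_1$ is $B\Diff(\Omega)$, which is aspherical by (F4). So
$\pi_{\omega-1}C(\Omega)$ injects into $\pi_{\omega-1}$ of the endomorphism space of
$\emptyset$ in $L\BB^\U$, and maps to zero in $\BB$. Since $\omega-1\le n-1$, the functor
$h_n\BB^\U\to h_n\BB$ is not an equivalence.
\end{proof}

\begin{remark}
The shapes of weight at most $1$ are the sphere, the disc, the projective plane, the
torus, the Klein bottle, the cylinder and the M\"obius band. These are exactly the shapes
of the simple surfaces. For Klein modular functors ($n=2$) precisely three more are
needed: the connected sum of three projective planes, and the torus and the Klein bottle
with one contour.
\end{remark}

\end{document}
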